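\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\val}{val}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Fd}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\MUR}{MU_{\mathbb{R}}}
\newcommand{\BPR}{BP_{\mathbb{R}}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\Gt}{\widetilde{G}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

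\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\numberwithin{equation}{theorem}

\newcommand{\rref}[1]{(\ref{#1})}
\newcommand{\dref}[2]{(\ref{#1}.\ref{#2})}

\begin{document}

\begin{abstract}
A finite $p$-group acting on a finite-dimensional complex must fix a point if that complex receives an equivariant map from a sufficiently highly connected space. We show that a connectivity polynomial in the dimension suffices for a class of $2$-groups which contains the generalised dihedral groups and all extensions of a cyclic group by an elementary abelian group. The bound is quadratic for the dihedral group of order eight. It follows that Bartsch's Borsuk--Ulam function of each of these groups grows at least like a power. The proof uses the norms of the Real cobordism spectrum. We also show that improving the quadratic bound by means of stable Euler classes would contradict the conjectured vanishing curve of the Adams--Novikov spectral sequence.
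\end{abstract}

\title{On the Borsuk--Ulam theorem for nonabelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Since the work of Conner and Floyd \cite{CF}, cobordism has been used to obtain inequalities between the dimensions attached to a group action. The best known is Boardman's five halves theorem \cite{Boardman}. Haution deduced an algebraic version from his description of the cobordism ring of involutions \cite{Haution}, and recently treated all diagonalisable groups \cite{Haution-diag}. Such arguments rest on localisation, and require that certain Euler classes be non-nilpotent. When the group is not abelian, those classes are nilpotent in every oriented cohomology theory.

Nonabelian $p$-groups nonetheless satisfy a fixed-point theorem. It follows from Carlsson's proof of the Segal conjecture \cite{Carlsson} that a finite complex with an action of a finite $p$-group $G$ has a fixed point when it receives an equivariant map from $EG$ (see Jackowski \cite{Jackowski}). From the same source Bartsch derived a weak form of the Borsuk--Ulam theorem. Denote by $b_G(n)$ the least dimension of a real representation $W$ with $W^G=0$ whose unit sphere $S(W)$ receives a $G$-map from the sphere of a representation of dimension at least $n$.

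\begin{thm}[\cite{Bartsch}]
Let $G$ be a nontrivial finite group. Then $b_G(n)$ tends to infinity with $n$ if and only if $G$ is a $p$-group.
\end{thm}

The function $b_G$ grows linearly when $G$ is elementary abelian, and also when $G$ is a cyclic $p$-group, where $K$-theory gives precise estimates \cite{Stolz,Meyer}. For nonabelian groups Bartsch's proof involves a passage to the limit, and we know of no published rate of growth.\\

In this paper we obtain polynomial rates for an infinite family of nonabelian groups. Let $s$ be a power of two, let $\zeta$ be a root of unity of order $2s$, and let $r\geq 1$. We consider the group
\[
G(r,s)=(\Zz[\zeta]/2^r)\rtimes\langle\zeta\rangle.
\]

\begin{thm}
\label{th:main}
Let $G=G(r,s)$, and let $X$ be a $G$-CW complex of dimension $d$. If $X$ receives a $G$-map from an $n$-connected $G$-space, where
\[
n\geq 3s\,(4sd+8s^2+4)^{rs},
\]
then $G$ fixes a point of $X$.
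\end{thm}

Only the underlying space is required to be $n$-connected, and the action on it may well be free. Let us call a group \emph{cyclotomic} if it is a subquotient of some $G(r,s)$. Examples are the generalised dihedral $2$-groups, and the $2$-groups having an elementary abelian normal subgroup with cyclic quotient \rref{ex:groups}. We deduce in \rref{cor:BU}:

\begin{thm}
\label{th:BU}
If $G$ is a nontrivial cyclotomic group, there are $c,e>0$ such that $b_G(n)\geq c\,n^{1/e}$ for all $n\geq1$. For the dihedral group of order $2^{r+1}$ one may take $e=r$.
\end{thm}

The idea of the proof is to let the group act on the cohomology theory itself. For a dihedral group, the reflections act by complex conjugation on complex cobordism. This yields the Real cobordism of Landweber \cite{Landweber}, in which the Euler class $a$ of the sign representation is not nilpotent. The Euler class obstructing the existence of our maps is a product $a^mz^b$. The factor $a^m$ kills the coefficients of the formal group law up to a degree linear in $m$. In effect it forces the law to have height about $\log_2m$, and the size of $z$ can then be read on the torsion points of a formal group of that height.

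For a general $s$ we use the norms of Real cobordism introduced by Hill--Hopkins--Ravenel \cite{HHR}. In \S\ref{sect:norms} we derive from their reduction theorem a morphism $\lambda$, which transforms a divisibility between norms into a divisibility between polynomials. This is a variant of their analysis of the slice spectral sequence along its vanishing line. The resulting divisibility is tested in \S\ref{sect:formal} on a formal $\Zz_2[\zeta]$-module; such modules also appear in the detection theorem of \cite{HHR}, following Ravenel. The evaluation of Euler classes on torsion points is familiar from \cite{HKR}, and Real oriented theories were used to obstruct geometric maps by Kitchloo--Wilson \cite{KW}. Theorem~\ref{th:main} is proved in \S\ref{sect:fixed}.\\

Applications are given in \S\ref{sect:applications}. Besides Theorem~\ref{th:BU}, they include a polynomial bound in the weak Knaster problem for orbits of cyclotomic groups. We also discuss the exponent $2$ obtained for the dihedral group of order eight. The same Euler classes provide, for each $m=2^{h+1}-2$, a nonzero element of Adams--Novikov filtration at least $m$ in degree $m^2$ of a finite connective spectrum \rref{prop:curve}. If the Adams--Novikov vanishing curve has the conjectured order $\sqrt n$, then no stable Euler class can give a smaller exponent \rref{rem:optimal}.

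These results fall short of a complete solution. We obtain nothing for the quaternion group or for groups of odd order, and we do not prove that our exponents are optimal.

\section{Norms of Real cobordism}
\label{sect:norms}

All spectra are localised at $2$, and equivariant spectra are genuine. We fix a power of two $s\geq1$ and a cyclic group $\Gamma$ of order $2s$, with generator $\gamma$. Its subgroup of order two is denoted by $C$. We write $\rho$ and $\sigma$ for the real regular and sign representations of $\Gamma$, and $\rho_2$ and $\sigma_2$ for those of $C$. The Euler class $S^0\to S^V$ of a representation $V$ is denoted by $a_V$, and we set $a=a_\sigma$.

\subsection{Real cobordism}

\begin{para}
\label{p:Real}
(See \cite[\S2]{HK}.) Let $\MUR$ be the Real cobordism spectrum. A Real line bundle $\Lc$ over a finite $C$-complex $B$ has a Thom class of degree $\rho_2$, and thus an Euler class $e(\Lc)\in\MUR^{\rho_2}(B)$. The Euler class of a tensor product is given by the universal formal group law, over $\pi^C_{*\rho_2}\MUR=\pi_{2*}MU$. Letting $C$ act on $\CP^{k-1}$ by conjugation, we have
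\[
\MUR^\star(\CP^{k-1})=\MUR^\star[t]/t^k,\quad\text{where } t=e(\Oc(1)).
\]
The same holds for the ring retract $\BPR$ of $\MUR$, with the universal $2$-typical law. Its coefficient ring in degrees $*\rho_2$ is polynomial in the usual generators $v_i$, of degrees $(2^i-1)\rho_2$.
\end{para}

\begin{para}
\label{p:HK}
By a theorem of Hu--Kriz \cite[Theorem~4.11]{HK} (see also \cite[Appendix]{GM}), the ring $\pi^C_\star\BPR$ is the $\Zz_{(2)}$-subalgebra of
\[
\Zz_{(2)}[a_{\sigma_2},u^{\pm1},v_1,v_2,\ldots]\big/\big(2a_{\sigma_2},\ a_{\sigma_2}^{2^{i+1}-1}v_i\text{ for }i\geq1\big)
\]
generated by $a_{\sigma_2}$ and the elements $u^{2^ij}v_i$ for $i\geq0$ and $j\in\Zz$. Here $v_0=2$, and $u$ has degree $2-2\sigma_2$. In particular we have in $\pi^C_\star\MUR$
\begin{equation}
\label{eq:av}
a_{\sigma_2}^{2^{i+1}-1}v_i=0.
\end{equation}
\end{para}

\subsection{The spectrum \texorpdfstring{$E$}{E}}
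Denote by $N$ the norm functor from $C$-spectra to $\Gamma$-spectra, and consider the commutative $\Gamma$-ring spectrum $E=N\MUR$. We recall the results of \cite{HHR} that will be needed.

\begin{para}
\label{p:R}
(See \cite[\S5, \S11.3]{HHR}.) The ring $R=\pi^C_{*\rho_2}E$ is identified by restriction with $\pi_{2*}(MU^{\wedge s})$. We grade it so that $\pi^C_{i\rho_2}E$ has degree $i$. The $s$ factors provide $s$ Real orientations. Their formal group laws are related by strict isomorphisms
\[
F_0\xrightarrow{\theta_1}F_1\xrightarrow{\theta_2}\cdots\xrightarrow{\theta_{s-1}}F_{s-1},
\]
and this sequence is universal. Set $F_s(x,y)=-F_0(-x,-y)$, and define $\theta_s\colon F_{s-1}\to F_s$ by the relation $\theta_s\circ\cdots\circ\theta_1=-[-1]_{F_0}$. Then the automorphism $\gamma$ of $R$ maps $F_{j-1}$ to $F_j$, and $\theta_j$ to $\theta_{j+1}$. Unless otherwise stated, Euler classes and the elements $v_i$ refer to the orientation with law $F_0$.
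\end{para}

\begin{para}
\label{p:monoid}
(See \cite[\S2.4, \S5.4, \S6.1]{HHR}.) There are elements $r_i\in R$ of degree $i$, for $i\geq1$, such that $R$ is the polynomial $\Zz_{(2)}$-algebra in the variables $\gamma^jr_i$ with $0\leq j<s$. They define a morphism of associative $\Gamma$-ring spectra
\[
\Ac=S^0[\Gamma\cdot r_1,\Gamma\cdot r_2,\ldots]\to E.
\]
The twisted monoid ring $\Ac$ is a wedge indexed by the $\Gamma$-orbits of monomials in the variables $\gamma^jr_i$, taken up to sign. A monomial of degree $d$ has a stabiliser $H$ containing $C$, and its orbit contributes the summand $\Gamma_+\wedge_HS^{j\rho_H}$, where $\rho_H$ is the regular representation and $j|H|=2d$. The summands with $H=\Gamma$ correspond to the products of the norms $N(r_i)$. The reduction theorem \cite[Theorem~6.5]{HHR} asserts that
\begin{equation}
\label{eq:reduction}
E\wedge_{\Ac}S^0\simeq\HZ,
\end{equation}
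where $\underline{\Zz}$ is the constant Mackey functor.
\end{para}

\begin{para}
\label{p:a}
Every proper subgroup of $\Gamma$ acts trivially on $\sigma$. Therefore $a$ annihilates the transfers from proper subgroups, and the homotopy groups of spectra induced from such subgroups. The Burnside ring of $\Gamma$ is $\Zz$ modulo transfers, so its units act by $\pm1$ on the multiples of $a$. As our results will be read modulo $2$, we may disregard the units arising from the identification of isomorphic representations.
\end{para}

\begin{para}
\label{p:norm}
Let $B$ be a finite $\Gamma$-complex. Since $E$ is commutative, there are norm maps $N\colon E_C^{V}(B)\to E_\Gamma^{\Ind V}(B)$, see \cite[\S2.3]{HHR}. Up to the units just mentioned, they are multiplicative and satisfy $N(\gamma f)=N(f)$. They are additive modulo transfers from proper subgroups, because $N(S^V\vee S^V)$ is the wedge of two copies of $N(S^V)$ and of induced spectra. Thus $f\mapsto aN(f)$ is additive. We also have $N(a_V)=a_{\Ind V}$.
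\end{para}

\subsection{The morphism \texorpdfstring{$\lambda$}{lambda}}
We fix an integer $m\geq1$. We consider the polynomial ring
\[
\overline R=\Fd[f_i,\ i>sm],
\]
and write $f_i=0$ for $1\leq i\leq sm$.

\begin{lemma}
\label{lemm:vanishing}
Let $n\in\Zz$, and let $S=\Gamma_+\wedge_HS^{j\rho_H}$ with $j|H|<2s(n-m)$. Then $\pi^\Gamma_{n\rho-m\sigma+i}(\HZ\wedge S)=0$ for every $i\geq0$.
\end{lemma}
\begin{proof}
This group is $[S^U,\HZ]^H$, where $U=j'\rho_H-m\sigma|_H+i$ and
\[
j'=\frac{2sn-j|H|}{|H|}>\frac{2sm}{|H|}\geq m.
\]
Since $\rho_H$ contains both $\sigma|_H$ and the trivial representation, $U$ is an actual representation with $U^H\neq0$. So $S^U$ is obtained from its base point by attaching cells of positive dimensions, and the group vanishes.
\end{proof}

\begin{proposition}
\label{prop:lambda}
There exists a group morphism
\[
\lambda\colon\bigoplus_{n\in\Zz}\pi^\Gamma_{n\rho-m\sigma}E\to\overline R
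\]
such that $\lambda(a^m)=1$, and $\lambda(xN(r_i))=\lambda(x)f_i$ for all $x$ and all $i\geq1$.
\end{proposition}
\begin{proof}
Let $\Ac'$ be the twisted monoid ring on the elements $r_i$ with $i>sm$. We view it as an $\Ac$-bimodule through the ring morphism $\Ac\to\Ac'$ killing the other generators. For $d\in\Zz$, let $I_d\subset\Ac'$ be the wedge of the summands of degrees $\geq d$, and set $K_d=E\wedge_{\Ac}I_d$. Thus $K_d=K_0$ when $d\leq0$, and we have a morphism of right $\Ac$-modules $E\to K_0$.

Let $n\in\Zz$ and $V=n\rho-m\sigma$. By \eqref{eq:reduction} we have $K_d/K_{d+1}\simeq\HZ\wedge(I_d/I_{d+1})$. Hence $K_0/K_{s(n-m)}$ is a finite extension of spectra to which \rref{lemm:vanishing} applies, and the morphism $\pi_V^\Gamma K_{s(n-m)}\to\pi_V^\Gamma K_0$ is bijective.

Every generator of $\Ac'$ has degree at least $sm+1$. The action of $\Ac$ on $I_{s(n-m)}/I_{sn+1}$ therefore factors through $S^0$, and \eqref{eq:reduction} yields
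\[
K_{s(n-m)}/K_{sn+1}\simeq\HZ\wedge(I_{s(n-m)}/I_{sn+1}).
\]
This spectrum has a summand $\HZ\wedge S^{n\rho}$ for each product $N(r_{i_1})\cdots N(r_{i_l})$ such that $i_1+\cdots+i_l=n$ and every index exceeds $sm$. We have
\[
\pi_V^\Gamma(\HZ\wedge S^{n\rho})=\pi_0^\Gamma(\HZ\wedge S^{m\sigma})=\Zz/2.
\]
Indeed the cell structure of $S^{m\sigma}$ identifies this group with the cokernel of the transfer from the subgroup of index two, and shows that it is generated by $a^m$.

Given $x\in\pi_V^\Gamma E$, we lift its image in $\pi_V^\Gamma K_0$ to $\pi_V^\Gamma K_{s(n-m)}$, and project to the above summand. The resulting element of $\Zz/2$ is by definition the $f_{i_1}\cdots f_{i_l}$-coefficient of $\lambda(x)$, and the other coefficients are zero. Taking $n=0$, we find $\lambda(a^m)=1$.

Right multiplication by $N(r_i)$ is a morphism of left $\Ac$-modules $\Ac'\wedge S^{i\rho}\to\Ac'$. It is trivial when $i\leq sm$. Otherwise it maps $I_d\wedge S^{i\rho}$ into $I_{d+si}$, and identifies the summand of each monomial with the summand of its product with $N(r_i)$. That product has stabiliser $\Gamma$ if and only if the monomial does. The second formula follows.
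\end{proof}

\subsection{Products of projective spaces}

\begin{para}
\label{p:P}
Let $k\geq1$, and consider the $\Gamma$-space $P=\Coind_C^\Gamma\CP^{k-1}$. As a $C$-space it is the product of $s$ copies of $\CP^{k-1}$. Let $\Lc_0$ be the pullback of $\Oc(1)$ from the first factor, and $t_0=e(\Lc_0)$. For $0\leq j<s$, the class $t_j=\gamma^jt_0$ is the Euler class of the corresponding translate $\Lc_j$ of $\Lc_0$, for the orientation with law $F_j$. Thus
\begin{equation}
\label{eq:tj}
t_j=\theta_j\circ\cdots\circ\theta_1(e(\Lc_j)),
\end{equation}
and it follows from \rref{p:Real} that
\[
E_C^{*\rho_2}(P)=R[t_0,\ldots,t_{s-1}]/(t_0^k,\ldots,t_{s-1}^k).
\]
We denote by $f\mapsto\overline f$ the ring morphism $E_C^{*\rho_2}(P)\to\overline R[t]/t^k$ given by $\gamma^jr_i\mapsto f_i$ and $t_j\mapsto t$.
\end{para}

\begin{lemma}
\label{lemm:Gysin}
Let $\Lc$ be a Real line bundle over $P$, and $\Ind\Lc$ the induced $\Gamma$-vector bundle over $P$.
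\begin{enumerate}[(i)]
\item\label{lemm:Gysin:1} The element $N(e(\Lc))\in E_\Gamma^\rho(P)$ is the restriction to the zero-section of a class on the Thom space of $\Ind\Lc$.
\item\label{lemm:Gysin:2} If $\Lc$ is a tensor power of $\Lc_0$, then every element in the kernel of $E^\star_\Gamma(P)\to E^\star_\Gamma(S(\Ind\Lc))$ is a multiple of $N(e(\Lc))$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{lemm:Gysin:1}: The norm of the Thom space of $\Lc$ is a Thom space over $\Coind_C^\Gamma P$, whose pullback along the diagonal $P\to\Coind_C^\Gamma P$ is the Thom space of $\Ind\Lc$. We take the pullback of the norm of the Thom class of $\Lc$.

\eqref{lemm:Gysin:2}: Write $\Lc=\Lc_0^{\otimes q}$. The zero-section from $P_+$ to the Thom space of $\Ind\Lc$ is the norm of the zero-section of $\Oc(q)$ over $\CP^{k-1}$. The Thom isomorphism identifies the map induced by the latter with multiplication by $e(\Oc(q))$ on the ring spectrum $\MUR\wedge D(\CP^{k-1}_+)$, where $D$ denotes the Spanier--Whitehead dual. The functor $N$ being symmetric monoidal, the former induces multiplication by $N(e(\Lc))$ on $E\wedge D(P_+)$. We conclude using the cofibre sequence defining the Thom space.
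\end{proof}

\begin{proposition}
\label{prop:divisibility}
Let $f,y\in E_C^{*\rho_2}(P)$ be homogeneous elements. If $a^{m-1}N(f)$ is a multiple of $N(y)$ in $E_\Gamma^\star(P)$, then $\overline f$ is a multiple of $\overline y$ in $\overline R[t]/t^k$.
\end{proposition}
\begin{proof}
The powers of $t$ identify $\MUR\wedge D(\CP^{k-1}_+)$ with $\MUR\wedge\bigvee_{i<k}S^{-i\rho_2}$. Applying $N$, we see that the $E$-module $E\wedge D(P_+)$ is the wedge of the free module on the classes $N(t_0)^i$, for $0\leq i<k$, and of modules induced from proper subgroups. By \rref{p:a}, each multiple $x$ of $a$ in $E_\Gamma^{*\rho+m\sigma}(P)$ may thus be written uniquely as $\sum_{i<k}x_iN(t_0)^i$, with $x_i\in\pi^\Gamma_{*\rho-m\sigma}E$. We set
\[
\lambda(x)=\sum_{i<k}\lambda(x_i)t^i\in\overline R[t]/t^k.
\]
We claim that $\lambda(xN(g))=\lambda(x)\overline g$ for every homogeneous $g\in E_C^{*\rho_2}(P)$. This holds for $g=t_0$ by construction, and for $g=r_i$ by \rref{prop:lambda}. By \rref{p:norm} it then holds for the elements $t_j$ and $\gamma^jr_i$, and for their products. Since $x$ is a multiple of $a$, both sides are additive in $g$, whence the claim.

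Now write $a^{m-1}N(f)=cN(y)$, with $c$ homogeneous. Multiplying by $a$ and applying $\lambda$, we obtain $\overline f=\lambda(ac)\,\overline y$.
\end{proof}

\section{Formal modules}
\label{sect:formal}

We consider the discrete valuation ring $\Oc=\Zz_2[\zeta]$, where $\zeta^s=-1$. Its residue field is $\Fd$, the element $\varpi=1-\zeta$ is a uniformiser, and $2\Oc=\varpi^s\Oc$. In this section we fix an integer $h\geq1$.

\subsection{A one-parameter family}

\begin{para}
\label{p:typical}
(See \cite[\S5]{GH}.) The universal $\Oc$-typical formal $\Oc$-module is defined over $\Oc[w_1,w_2,\ldots]$. Its group law and its endomorphisms $[\alpha]$, for $\alpha\in\Oc$, are homogeneous when $w_i$ is given the degree $2^i-1$. For each $i\geq1$ we have
\[
[\varpi](t)=w_it^{2^i}\mod(\varpi,w_1,\ldots,w_{i-1},t^{2^i+1}).
\]
Let $F$ be the formal $\Oc$-module over $\Fd[[\tau]]$ obtained by mapping $w_h$ to $\tau$, $w_{h+1}$ to $1$, and $\varpi$ and the other variables to zero. Then
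\begin{equation}
\label{eq:varpi}
[\varpi](t)=\tau t^{2^h}\mod t^{2^h+1}\qquad\text{and}\qquad[\varpi](t)=t^{2^{h+1}}\mod(\tau,t^{2^{h+1}+1}).
\end{equation}
\end{para}

\begin{lemma}
\label{lemm:phi}
There exists a ring morphism $\varphi\colon R\to\Fd[[\tau]]$ mapping each $F_j$ to $F$ and each $\theta_j$ to $[\zeta]$. In addition:
\begin{enumerate}[(i)]
\item\label{lemm:phi:1} We have $\varphi\circ\gamma=\varphi$.
\item\label{lemm:phi:2} We have $\varphi(r_i)=0$ for $i<2^h-1$.
\item\label{lemm:phi:3} The element $\varphi(v_{s(h+1)})$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\zeta$ maps to $1$ in $\Fd$, the series $[\zeta]$ is a strict automorphism of $F$. The universal property \rref{p:R} provides $\varphi$, with the required effect on $F_j$ and $\theta_j$ for $j<s$. As $2=0$ in the target and $[\zeta]^s=[-1]$, the morphism $\varphi$ also maps $F_s$ to $F$ and $\theta_s$ to $[\zeta]$. This implies \eqref{lemm:phi:1}.

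By homogeneity $\varphi$ factors through a graded morphism $R\to\Fd[w_h,w_{h+1}]$, which gives \eqref{lemm:phi:2}. Finally it follows from \eqref{eq:varpi} that the series $[2]$ has order $2^{s(h+1)}$ modulo $\tau$. The reduction of $F$ thus has height $s(h+1)$, proving \eqref{lemm:phi:3}.
\end{proof}

\subsection{Torsion points}
We extend the valuation of $\Fd[[\tau]]$ to an algebraic closure of its fraction field, with $\val(\tau)=1$.

\begin{lemma}
\label{lemm:torsion}
Let $e\geq1$. There exists a nonzero element $x$ of positive valuation such that $[\varpi^e](x)=0$, and
\[
\val([\alpha](x))=2^{(h+1)(e-1)}\val(x)\quad\text{for every }\alpha\in\varpi^{e-1}\Oc^\times.
\]
\end{lemma}
\begin{proof}
Let $y$ be a nonzero element of valuation $\nu>0$. Comparing the terms of the series $[\varpi](y)$ with the help of \eqref{eq:varpi}, we find that $\val([\varpi](y))$ equals $2^{h+1}\nu$ if $\nu<2^{-h}$, equals $1+2^h\nu$ if $\nu>2^{-h}$, and is at least $2$ if $\nu=2^{-h}$.

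By the Weierstrass preparation theorem, the series $[\varpi](t)/t^{2^h}$ has a root $x_1$ of positive valuation. It is nonzero, the constant term being $\tau$, and therefore $\val(x_1)=2^{-h}$. Assume that $x_i$ has been constructed, with $0<\val(x_i)\leq2^{-h}$. The same theorem provides $x_{i+1}$ of positive valuation such that $[\varpi](x_{i+1})=x_i$. Since $\val(x_i)<2$, we must have $\val(x_{i+1})<2^{-h}$, and so $\val(x_i)=2^{h+1}\val(x_{i+1})$. We may take $x=x_e$, because the automorphisms of $F$ preserve valuations.
\end{proof}

\section{The fixed-point theorem}
\label{sect:fixed}

We fix $r\geq1$ and set $q=2^r$. Representations are real and orthogonal.

\subsection{The groups \texorpdfstring{$G(r,s)$}{G(r,s)}}

\begin{para}
\label{p:groups}
Let $T$ be the torus with $\Gamma$-action coinduced from the circle, on which $C$ acts by inversion. Thus $T\simeq\Zz[\zeta]\otimes\Rr/\Zz$, where $\gamma$ acts by $\zeta$. Let $A\subset T$ be the subgroup of elements of order dividing $q$. We set
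\[
G=A\rtimes\Gamma=G(r,s)\qquad\text{and}\qquad\Gt=T\rtimes\Gamma.
\]
Each character $\chi$ of $T$ defines a two-dimensional representation $L_\chi$ of $T\rtimes C$, on which $C$ acts by complex conjugation. We denote by $\Ind$ and $\Coind$ the induction of representations and the coinduction of spaces from $T\rtimes C$ to $\Gt$. Let $\chi_0$ be the projection of $T$ to its first factor, and $\chi_j=\gamma^j\chi_0$. In additive notation we have $\chi_s=-\chi_0$. We will use the character
\[
\psi=\frac q2(\chi_0+\cdots+\chi_{s-1}).
\]
\end{para}

\begin{para}
\label{p:obstruction}
Let $K$ be a finite group, $W$ a representation of $K$, and $X$ a $K$-CW complex of dimension $d$. Assume that $W^H\neq0$ for every isotropy group $H$ of $X$. Then there exists a $K$-map $X\to S((d+1)W)$. Indeed the sphere $S((d+1)W)^H$ is $(d-1)$-connected for each such $H$, so that the map may be constructed cell by cell.
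\end{para}

\begin{lemma}
\label{lemm:target}
Let $X$ be a $G$-CW complex of dimension $d$ without fixed points, and $b=d+1$. There exists a $G$-map $X\to S(b\sigma\oplus b\Ind L_\psi)$.
\end{lemma}
\begin{proof}
We have $\gamma\psi-\psi=-q\chi_0$, so that $\psi|_A$ is a $\Gamma$-invariant character of order two. It extends to a character $\varepsilon\colon G\to\{\pm1\}$ which is trivial on $\Gamma$. Since $A/(1-\gamma)A\simeq\Zz[\zeta]/(1-\zeta)$ has order two, the maximal subgroups of $G$ are the kernels of $\sigma$, $\varepsilon$ and $\varepsilon\sigma$. The restriction of $L_\psi$ to $A\rtimes C$ is $\varepsilon\otimes\rho_2$. Therefore the restriction of $\Ind L_\psi$ to $G$ is $\varepsilon\otimes\rho$, which contains $\varepsilon$ and $\varepsilon\sigma$. Thus every proper subgroup of $G$ fixes a nonzero vector of $\sigma\oplus\Ind L_\psi$, and we may apply \rref{p:obstruction}.
\end{proof}

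\subsection{A free manifold}

\begin{para}
\label{p:Z}
For $k,l\geq1$, we consider the $\Gt$-manifolds
\[
Z_1=\Coind S(kL_{\chi_0}),\qquad Z_2=\Coind S(l\sigma_2),\qquad Z(k,l)=Z_1\times Z_2.
\]
The torus $T$ acts freely on $Z_1$, and the quotient is the space $P$ of \rref{p:P}. The representation $L_{\chi_j}$ gives rise to the Real line bundle $\Lc_j$ over $P$. The group $C$ acts freely on $Z_2$, hence so does $\Gamma$. It follows that $G$ acts freely on $Z(k,l)$, a closed manifold of dimension $s(2k+l-2)$.
\end{para}

\begin{para}
\label{p:yz}
In $E_C^{\rho_2}(P)$, let us consider the Euler classes of the bundles associated with $q\chi_0$ and $\psi$:
\[
y=e(\Lc_0^{\otimes q})\qquad\text{and}\qquad z=e\big((\Lc_0\otimes\cdots\otimes\Lc_{s-1})^{\otimes q/2}\big).
\]
\end{para}

The manifold $Z(k,l)/A$ is a fibre product of sphere bundles over $P$ which are permuted by $\Gamma$. In the next proof we replace it with the fibre product of two invariant sphere bundles, at the cost of a bounded power of $a$.

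\begin{lemma}
\label{lemm:relation}
Let $\kappa,b\geq1$ and $l=2^{\kappa+1}-1$. If there exists a $G$-map $Z(k,l)\to S(b\sigma\oplus b\Ind L_\psi)$, then $a^{b+2s-2}N(v_\kappa z^b)$ is a multiple of $N(y)$ in $E_\Gamma^\star(P)$.
\end{lemma}
\begin{proof}
Set $W=b\sigma\oplus b\Ind L_\psi$, as well as $U=\Ind L_{q\chi_0}$ and $U'=\Ind(l\sigma_2)$. These are representations of $\Gt$. As $\Gt/G=\Coind S(L_{q\chi_0})$, the given map amounts to a $\Gt$-map
\begin{equation}
\label{eq:map}
Z_1\times\Coind S(L_{q\chi_0})\times\Coind S(l\sigma_2)\to S(W).
\end{equation}

A vector of $U$ or $U'$ has $s$ components. Recording their lengths modulo the constant sequences yields a $\Gt$-map
\[
\nu\colon Z_1\times S(U)\times S(U')\to J\oplus J,\quad\text{where }J=\Rr[\Gamma/C]/\Rr.
\]
After rescaling, the zero-locus of $\nu$ is the source of \eqref{eq:map}. We extend \eqref{eq:map} to a $\Gt$-map $\mu\colon Z_1\times S(U)\times S(U')\to W$, using Tietze's theorem and averaging. Then $(\mu,\nu)$ vanishes nowhere. Now $J$ has dimension $s-1$ and $J^\Gamma=0$, so by \rref{p:obstruction} there is a $\Gamma$-map $J\to(s-1)\sigma$ vanishing only at the origin. We thus obtain a nowhere vanishing $\Gt$-map
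\[
Z_1\times S(U)\times S(U')\to W\oplus(2s-2)\sigma.
\]

Let us divide by $T$, and write $Q=S(\Ind\Lc_0^{\otimes q})$. The $\Gamma$-vector bundle over $P$ associated with $W\oplus(2s-2)\sigma$ acquires a nowhere vanishing section over $Q\times S(U')$. By \dref{lemm:Gysin}{lemm:Gysin:1}, the element $c=a^{b+2s-2}N(z)^b$ comes from the Thom space of that bundle, hence vanishes on $Q\times S(U')$. The pullback of $c$ to $Q$ is therefore a multiple of $a_{U'}=N(a_{\sigma_2}^l)$. Since $N(v_\kappa)N(a_{\sigma_2}^l)=0$ by \eqref{eq:av}, the element $N(v_\kappa)c$ vanishes on $Q$. We conclude using \dref{lemm:Gysin}{lemm:Gysin:2}.
\end{proof}

\begin{theorem}
\label{th:nomap}
Let $b,h,k\geq1$ be integers such that
\[
2^h\geq s(b+2s-1)+2\qquad\text{and}\qquad k>2^{(h+1)(rs-1)}b.
\]
Set $l=2^{s(h+1)+1}-1$. Then there exists no $G$-map $Z(k,l)\to S(b\sigma\oplus b\Ind L_\psi)$.
\end{theorem}
\begin{proof}
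Assume the contrary. Let $\kappa=s(h+1)$ and $m=b+2s-1$. By \rref{lemm:relation} and \rref{prop:divisibility}, the element $\overline{v_\kappa}\,\overline z^{\,b}$ is a multiple of $\overline y$ in $\overline R[t]/t^k$.

Let $x$ be given by \rref{lemm:torsion} with $e=rs$, and let $\Lambda$ be the valuation ring of the finite extension $\Fd((\tau))(x)$. The morphism $\varphi$ of \rref{lemm:phi} extends to a ring morphism
\[
\Phi\colon E_C^{*\rho_2}(P)\to\Lambda/x^k,\qquad t_j\mapsto x.
\]
Since $sm<2^h-1$, it follows from \dref{lemm:phi}{lemm:phi:1} and \dref{lemm:phi}{lemm:phi:2} that $\Phi$ factors through $\overline R[t]/t^k$. We have $\Phi(y)=[q](x)=0$, because $q\in\varpi^{rs}\Oc$. Moreover $\Phi(v_\kappa)$ is invertible by \dref{lemm:phi}{lemm:phi:3}. We deduce that $\Phi(z)^b=0$.

On the other hand $\Phi(e(\Lc_j))=[\zeta^{-j}](x)$ by \eqref{eq:tj}. Thus $\Phi(z)$ is the class of $[\alpha](x)$, where
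\[
\alpha=\frac q2\big(1+\zeta^{-1}+\cdots+\zeta^{1-s}\big)=\frac{q}{1-\zeta^{-1}}\in\varpi^{rs-1}\Oc^\times.
\]
By \rref{lemm:torsion}, the valuation of $[\alpha](x)^b$ is $2^{(h+1)(rs-1)}b\val(x)$, which is less than $k\val(x)$. Hence $\Phi(z)^b\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $b=d+1$, and let $h$ be the least integer such that $2^h\geq s(d+2s)+2$. Then $2^{h+1}\leq\Delta$, where $\Delta=4sd+8s^2+4$. We take $k=2^{(h+1)(rs-1)}b+1$, and $l$ as in \rref{th:nomap}. Since $2b\leq\Delta$, we have
\[
\dim Z(k,l)=s(2k-2+l)\leq s(\Delta^{rs}+2\Delta^s)\leq3s\Delta^{rs}\leq n.
\]
The group $G$ acts freely on $Z(k,l)$, so this manifold admits a $G$-map to any $n$-connected $G$-space, and hence to $X$. If $X$ had no fixed point, composing with the map of \rref{lemm:target} would contradict \rref{th:nomap}.
\end{proof}

\subsection{Cyclotomic groups}

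\begin{definition}
A finite group is called \emph{cyclotomic of level $e$} if it is a quotient of a subgroup of $G(r,s)$, for some $r,s$ with $rs=e$.
\end{definition}

\begin{example}
\label{ex:groups}
\
\begin{enumerate}[(i)]
\item The dihedral group of order $2^{r+1}$ is $G(r,1)$, which has level $r$.

\item Let $B$ be a finite abelian $2$-group. For $r,s$ large enough, $B$ embeds in $A\simeq(\Zz/2^r)^s$. Since $C$ acts on $A$ by inversion, the generalised dihedral group $B\rtimes\Zz/2$ is cyclotomic.

\item Let $K$ be a $2$-group having a normal subgroup $B\simeq(\Zz/2)^j$ with cyclic quotient $Q$. Then $K$ embeds in the wreath product $B\wr Q=\Fd[Q]^j\rtimes Q$. Take $r=1$ and $s\geq j|Q|$, and let $\Gamma'\subset\Gamma$ be the subgroup of order $2|Q|$. The group $C$ acts trivially on $A\simeq\Fd[\Gamma/C]$, which is a free $\Fd[\Gamma'/C]$-module of rank $s/|Q|$. Thus $B\wr Q$ embeds in $(A\rtimes\Gamma')/C$, and $K$ is cyclotomic. This applies for instance to the modular groups $\langle x,y\mid x^{2^n}=y^2=1,\ yxy=x^{1+2^{n-1}}\rangle$, for $n\geq3$.
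\end{enumerate}
\end{example}

\begin{corollary}
\label{cor:cyclotomic}
Let $K$ be a cyclotomic group of level $e$. There exists an integer $c$ such that every $K$-CW complex of dimension $d$ receiving a $K$-map from a $c(d+1)^e$-connected $K$-space has a fixed point.
\end{corollary}
\begin{proof}
The statement passes to quotient groups, so we may assume that $K$ is a subgroup of $G$, of index $i$. Let $Y\to X$ be a $K$-map, where $X$ is a $K$-CW complex of dimension $d$ without fixed points. By \rref{p:obstruction} there is a $K$-map $X\to S(W)$, where $W$ is the sum of $d+1$ copies of $\Rr[K]/\Rr$. We obtain $G$-maps
\[
\Coind_K^GY\to\Coind_K^GS(W)\to S(\Ind_K^GW).
\]
The source is homeomorphic to $Y^i$, hence is as highly connected as $Y$. The target has no $G$-fixed point, and has dimension less than $|G|(d+1)$. It remains to apply Theorem~\ref{th:main}.
\end{proof}

\section{Applications}
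\label{sect:applications}

\subsection{The Borsuk--Ulam function}

\begin{corollary}
\label{cor:BU}
Let $K$ be a cyclotomic group of level $e$. There exists a constant $c$ with the following property. If $V,W$ are representations of $K$ with $W^K=0$, and there is a $K$-map $S(V)\to S(W)$, then
\[
\dim V\leq c\,(\dim W)^e.
\]
\end{corollary}
\begin{proof}
The sphere $S(V)$ is $(\dim V-2)$-connected, while $S(W)$ has dimension $\dim W-1$ and no fixed point. Apply \rref{cor:cyclotomic}.
\end{proof}

\begin{example}
For the dihedral group of order eight, Theorem~\ref{th:main} yields $\dim V\leq48(\dim W+2)^2+1$.
\end{example}

\subsection{Knaster's problem}
It is known that a continuous map from a sphere of sufficiently large dimension to $\Rr^m$ is constant on some isometric copy of a given orbit of a $p$-group (see Dol'nikov--Karasev \cite{DK} for this circle of ideas). For cyclotomic groups, a dimension polynomial in $m$ is enough.

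\begin{corollary}
Let $K$ be a cyclotomic group of level $e$ acting orthogonally on $\Rr^j$, and let $\Omega\subset S^{j-1}$ be an orbit. There exists a constant $c$ with the following property. If $m\geq1$ and $n\geq cm^e$, then for every continuous map $f\colon S^{n-1}\to\Rr^m$ there is a linear isometry $\iota\colon\Rr^j\to\Rr^n$ such that $f$ is constant on $\iota(\Omega)$.
\end{corollary}
\begin{proof}
The Stiefel manifold $Y$ of linear isometries $\Rr^j\to\Rr^n$ is an $(n-j-1)$-connected $K$-space. Let $W$ be the space of maps $\Omega\to\Rr^m$ modulo the constants. Then $W^K=0$ and $\dim W<m|K|$. If the conclusion fails, then $\iota\mapsto f\circ\iota|_\Omega$ induces a $K$-map $Y\to S(W)$, and \rref{cor:cyclotomic} bounds $n$.
\end{proof}

\subsection{The Adams--Novikov vanishing curve}

\begin{para}
\label{p:g}
Denote by $g(n)$ the largest Adams--Novikov filtration of a nonzero element of $\pi_nX$, where $X$ runs over the finite $2$-local spectra with cells in nonnegative dimensions. The nilpotence theorem \cite{DHS} implies that $g(n)=o(n)$, as observed by Hopkins and Smith, and it is conjectured that $g(n)=O(\sqrt n)$ (see \cite{Hopkins,Burklund}).
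\end{para}

We now take $s=1$, so that $\Gt=O(2)$, and consider the three-dimensional representation $W=\sigma\oplus L_{2\chi_0}$.

\begin{lemma}
\label{lemm:filtration}
Let $B$ be a finite complex equipped with a principal $O(2)$-bundle, and let $\omega$ be the vector bundle associated with $W$. Then the stable Euler class $B^{-m\omega}\to S^0$ of $m\omega$ is dual to an element of Adams--Novikov filtration at least $m$ in $\pi_{\dim B-3m}X$, for a finite spectrum $X$ with cells in nonnegative dimensions.
\end{lemma}
\begin{proof}
The sphere $S(W)$ is equivariantly homeomorphic to the projective line of $L_{\chi_0}\otimes_\Rr\Cc$. Indeed, in a suitable affine coordinate $w$, a rotation $\xi\in S^1$ acts by $w\mapsto\xi^2w$ and a reflection by $w\mapsto w^{-1}$, and we may use the stereographic projection. So $S(\omega)\to B$ is the projective bundle of a complex vector bundle. By the Leray--Hirsch theorem, for every virtual bundle $\eta$ over $B$ the morphism $MU\wedge S(\omega)^\eta\to MU\wedge B^\eta$ has a section. Therefore the zero-section $B^\eta\to B^{\eta+\omega}$ becomes null after smashing with $MU$. The Euler class is the composite of $m$ such maps with the map $B_+\to S^0$, hence has filtration at least $m$. We take $X=\Sigma^{\dim B-3m}D(B^{-m\omega})$.
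\end{proof}

\begin{proposition}
\label{prop:curve}
Let $h\geq1$ and $m=2^{h+1}-2$. Then $g(m^2)\geq m$.
\end{proposition}
\begin{proof}
Let $k=2^hm+1$. The group $O(2)$ acts freely on $Z(k,m+1)$, and the quotient $B$ has dimension $2k-2+m=m^2+3m$. By \rref{lemm:filtration}, it suffices to prove that the stable Euler class of $m\omega$ is nonzero. Since $B$ is the quotient of $Y=\CP^{k-1}\times S((m+1)\sigma)$ by a free action of $C$, its vanishing would imply that of $a^m[2](t)^m$ in $\BPR^\star(Y)$. The latter element would then be divisible by $a^{m+1}$ in $\BPR^\star[t]/t^k$, and so $v_ha^m[2](t)^m=0$ by \eqref{eq:av}.

By \rref{p:HK} there is a ring morphism $\pi_\star^C\BPR\to\Fd[a]/a^{m+1}$, induced by mapping $u$ and $v_h$ to $1$ and the other $v_i$ to zero. It transforms $[2](t)$ into $t^{2^h}$. Hence it maps $v_ha^m[2](t)^m$ to $a^mt^{k-1}$, which is nonzero in $\Fd[a,t]/(a^{m+1},t^k)$.
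\end{proof}

\begin{remark}
\label{rem:optimal}
Let $G\subset O(2)$ be the dihedral group of order eight. By \rref{lemm:target}, the spheres $S(mW)$ are the universal finite-dimensional $G$-complexes without fixed points. If $Z$ is a finite free $G$-complex of dimension $n$, it follows from \rref{lemm:filtration} that the $2$-local stable Euler class of $mW$ vanishes on $Z$ as soon as $m>g(n)$. Thus, if the conjecture recalled in \rref{p:g} holds, the exponent $2$ in Theorem~\ref{th:main} cannot be lowered using the Euler class in any cohomology theory. The case $m=1$ of the same lemma shows that the Euler class of $W$ is already zero in complex cobordism, which explains the need for the Real structure.
\end{remark}

\subsection{Additional observations}

\begin{para}
The quaternion group $Q_8$ is not cyclotomic. Indeed, assume that a subgroup $K\subset A\rtimes\Gamma$ maps onto $Q_8$. Being nonabelian, $K$ contains an element lying over the generator of $C$. That element has order two and inverts $K\cap A$. Its image in $Q_8$ is central, so the image of $K\cap A$ has order at most two. But the quotient of $Q_8$ by this image must be cyclic, a contradiction.
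\end{para}

\begin{para}
The construction of $\lambda$ relies on the fact that $R$ is a polynomial ring on variables permuted by $\Gamma$, up to sign. To treat other $p$-groups along these lines one would need a substitute for this property. We do not know whether $b_G(n)$ is bounded below by a power of $n$ for every finite $p$-group $G$.
\end{para}

\end{document}
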